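\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{\bf The final state problem for the large $D$ effective equations of black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study finite-mass solutions of the effective equations that govern black hole horizons when the spacetime dimension $D$ tends to infinity. These equations form a Navier--Stokes--Korteweg system with negative pressure and vacuum at infinity. We construct global smooth solutions for data of arbitrary size in every dimension $n$. For $n\le3$ we prove that every finite-entropy solution approaches a superposition of widely separated, rigidly moving stationary black holes, with no loss of mass. For $n=1$ we prove a complete soliton resolution: the solution converges to a sum of Schwarzschild black holes whose masses and velocities have limits. In particular, any number of black holes in a head-on collision merge into one. The main new tool is a family of eventually monotone quantities that are localized at the thin necks of the horizon.
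\end{abstract}

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{sys}
\left\{\begin{aligned}
m_t-\Delta m&=-\dv p,\\
p_t-\Delta p&=\nabla m-\dv\Big(\frac{p\otimes p}{m}\Big),
\end{aligned}\right.\qquad x\in\R^n,\ t>0,
\end{equation}
with initial data of finite mass,
\begin{equation}\label{data}
(m,p)(x,0)=(m_0,p_0)(x),\qquad M:=\int m_0\,dx<\infty .
\end{equation}
The unknowns are the mass density $m>0$ and the momentum density $p\in\R^n$ of a horizon. Emparan, Suzuki and Tanabe \cite{EST} derived \eqref{sys} as the leading order of the vacuum Einstein equations for $D\to\infty$; see \cite{EH} for a review. The integer $n$ counts the directions along which the horizon varies. Head-on collisions correspond to $n=1$, and collisions with angular momentum in one plane to $n=2$. A zero of $m$ would be a pinch-off of the horizon.

With the velocity $u$ defined by $p=mu+\nabla m$, the system takes the fluid form \cite{EILST}
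\begin{equation}\label{fluid}
\left\{\begin{aligned}
&m_t+\dv(mu)=0,\\
&(mu)_t+\dv(mu\otimes u)=\dv\big(m\II+2m\DD u+m\nabla^2\ln m\big),
\end{aligned}\right.
\end{equation}
where $\DD u$ is the symmetric part of $\nabla u$. This is a viscous capillary fluid whose pressure is $-m$. The negative sign is the source of the Gregory--Laflamme instability \cite{GL}. The second law of black hole mechanics reads \cite{AEJ}
\begin{equation}\label{entropy}
\frac{dE}{dt}=-2\int m|\DD u|^2dx,\qquad
E:=\int\Big(\frac12m|u|^2+\frac{|\nabla m|^2}{2m}-m\ln m\Big)dx .
\end{equation}
Here $-E$ is proportional to the first correction in $1/D$ to the horizon area.

Much is known about \eqref{sys} from explicit solutions and computation. Andrade, Emparan and Licht \cite{AEL} identified the Schwarzschild and Myers--Perry black holes with Gaussian solutions, called blobs. They also computed their linear spectra and found rotating bars. Further stationary solutions, among them dumbbells, were obtained in \cite{LLS}. The simulations in \cite{AELL1,AELL2,AEJ} show that a collision ends either in one stationary blob or in several blobs flying apart, and the second outcome is the basis of a proposed violation of cosmic censorship. Head-on mergers were recently used in \cite{EGPR} to study nonlinear ringdown. Suzuki \cite{Suz} computed the attraction between distant blobs by matched asymptotics.

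The rigorous large-data theory of systems like \eqref{fluid} deals with positive pressure. It rests on the effective velocity of Bresch and Desjardins \cite{BD}. J\"ungel constructed weak solutions \cite{J1} and one-dimensional smooth solutions \cite{J2}. Strong solutions in several dimensions were studied by Haspot \cite{Has} and, for $n=2,3$, in the recent works \cite{HMZ,HGL}; see also \cite{HM} for large-time behavior and \cite{FV} for far-field vacuum. For the pressure $+m$ and finite mass, Carles, Carrapatoso and Hillairet \cite{CCH} showed that solutions disperse with a universal profile.

With the pressure $-m$ the fluid clumps instead. The simulations suggest the large $D$ version of the final state conjecture: \emph{every solution of finite mass exists for all time and settles down to stationary black holes that move away from each other.} We know of no proof of such a statement, even for the head-on collision of two equal black holes. It is the subject of this paper.

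We first describe the final states and the class of solutions.

\begin{Definition}
A \emph{blob} is a pair $(m,p)$ of smooth functions of $x$ with $m>0$, $\sqrt m\in H^1(\R^n)$ and $\int m|u|^2dx<\infty$, such that
\begin{equation}\label{soap}
u=V+A(x-c),\qquad
\Delta\ln m+\frac12|\nabla\ln m|^2+\ln m+\frac12|A(x-c)|^2=\mathrm{const}
\end{equation}
for some $V,c\in\R^n$ and some antisymmetric matrix $A$.
\end{Definition}

This is the soap bubble equation of \cite{AEL}. A blob generates the rigid motion with density $m(c+e^{-tA}(x-c-Vt))$. For $n=1$ the blobs are the translates of the boosted Schwarzschild solutions
\[
(m,p)=\mu\,(G,\;VG+G'),\qquad G(x)=(2\pi)^{-1/2}e^{-x^2/2},\qquad \mu>0,\ V\in\R .
\]

\begin{Definition}
A \emph{finite-entropy solution} is a smooth solution of \eqref{sys} on $\R^n\times(0,\infty)$ with $m>0$ that tends to $(m_0,p_0)$ in $L^1$ as $t\downarrow0$ and satisfies
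\begin{gather}
\sup_{t>0}\int\Big(m+m|\ln m|+\frac{|\nabla m|^2+|p|^2}{m}\Big)dx<\infty,\label{b1}\\
\sup_{t>0}\int_t^{t+1}\!\!\int m\big(|\nabla^2\ln m|^2+|\nabla\ln m|^4\big)dx\,d\tau<\infty,\label{b2}\\
E(t)+2\int_0^t\!\!\int m|\DD u|^2dx\,d\tau\le E_0\qquad(t>0),\label{b3}
\end{gather}
where $E_0$, the value of $E$ on the data, is finite.
\end{Definition}

Our first result shows that such solutions exist, so the horizon can be continued for all time without pinch-off.

\begin{Theorem}[Global existence]\label{T1}
Let $n\ge1$, and let $m_0$ be continuous and positive. Suppose that for some $a>0$
\begin{equation}\label{hyp}
\int\Big(m_0|\ln m_0|+|\nabla\sqrt{m_0}|^2+m_0\,e^{a|p_0/m_0|^2}\Big)dx<\infty .
\end{equation}
Then \eqref{sys}--\eqref{data} has a finite-entropy solution.
\end{Theorem}

Condition \eqref{hyp} involves no smallness. It holds for every finite sum of boosted and spinning Gaussian blobs, and hence for the collision data of the works cited above.

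\begin{Theorem}[Resolution into blobs]\label{T2}
Let $n\le3$ and let $(m,p)$ be any finite-entropy solution. Every sequence $t_k\to\infty$ has a subsequence with the following property. There are finitely or countably many blobs $(m^j,p^j)$ and points $x_k^j$, with $|x_k^i-x_k^j|\to\infty$ for $i\ne j$, such that $\sum_j\int m^jdx=M$ and
\begin{equation}\label{res}
\Big\|(m,p)(t_k)-\sum_j(m^j,p^j)(\cdot-x_k^j)\Big\|_{L^1(\R^n)}\longrightarrow0 .
\end{equation}
\end{Theorem}

For collinear motion the decomposition does not depend on the sequence. This is our main result.

\begin{Theorem}[Complete resolution for $n=1$]\label{T3}
Let $n=1$ and let $(m,p)$ be any finite-entropy solution. There are finitely or countably many constants $M_j>0$, $V_j\in\R$ and smooth curves $x_j(t)$ such that
\begin{equation}\label{res1}
\lim_{t\to\infty}\Big\|(m,p)(t)-\sum_jM_j\,(G,\,V_jG+G')(\cdot-x_j(t))\Big\|_{L^1(\R)}=0 .
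\end{equation}
Moreover:
\begin{itemize}
\item[(i)] $\sum_jM_j=M$ and $\sum_jM_jV_j=\int p_0\,dx$;
\item[(ii)] $x_j'(t)\to V_j$, and $(m,u)(x_j(t)+\cdot\,,t)\to(M_jG,V_j)$ in $C^\infty_\loc(\R)$;
\item[(iii)] the curves never meet, and if $x_i<x_j$ then $V_i\le V_j$, $x_j-x_i\to\infty$ and
\begin{equation}\label{neck}
\int_1^\infty\min_{x_i(t)\le x\le x_j(t)}m(x,t)\,dt<\infty .
\end{equation}
\end{itemize}
\end{Theorem}

The last theorem reads off information about the final state from the data. Put
\[
\bar V=\frac1M\int p_0\,dx,\qquad
\Lambda=\sup_{x\in\R}\int_{-\infty}^x(\bar Vm_0-p_0)\,dx',\qquad
\delta_0=\frac{E_0}{M}-\frac{\bar V^2}{2}+\ln\frac{M}{e\sqrt{2\pi}} .
\]

\begin{Theorem}[Merger]\label{T4}
In the setting of Theorem \ref{T3}:
\begin{itemize}
\item[(i)] $\sum_jM_j|V_j-\bar V|\le2\Lambda$. If $\Lambda=0$, the final state is a single blob of mass $M$ and velocity $\bar V$.
\item[(ii)] $\sum_j\frac{M_j}{M}\big(\frac12(V_j-\bar V)^2+\ln\frac M{M_j}\big)\le\delta_0$. In particular, the largest blob has mass at least $e^{-\delta_0}M$.
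\end{itemize}
\end{Theorem}

\begin{Remark}
We comment on the reach of these results.
\begin{itemize}
\item[(1)] We have $\Lambda=0$ whenever $u_0$ is nonincreasing, and so for all data at rest. We also have $\Lambda=0$ for every head-on collision
\[
(m_0,p_0)=\sum_{i=1}^K\mu_i\,(G,\,W_iG+G')(\cdot-c_i),\qquad c_1<\dots<c_K,\quad W_1\ge\dots\ge W_K .
\]
Indeed, let $N(x)=\int_{-\infty}^xG$. Then $\int_{-\infty}^x(p_0-\bar Vm_0)=m_0+\sum_i\mu_i(W_i-\bar V)N(x-c_i)$, and the sum is nonnegative by Chebyshev's sum inequality. Such collisions therefore end in one black hole, whatever the masses, speeds and distances.
\item[(2)] The number $\delta_0$ vanishes on blobs. Theorem \ref{T4}(ii) thus says that a perturbed Schwarzschild black hole settles down to a Schwarzschild black hole of nearly the same mass and velocity, up to fragments of small total mass.
\item[(3)] The theorems concern the effective system \eqref{sys}, not the Einstein equations at finite $D$. We do not prove uniqueness; Theorems \ref{T2}--\ref{T4} apply to every finite-entropy solution. For $n=2,3$ we do not show that the blobs are independent of the sequence. For $n=1$ we neither construct solutions with several final blobs nor exclude infinitely many.
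\end{itemize}
\end{Remark}

The proof of Theorem \ref{T1} starts from a Gaussian moment bound for $v=p/m$. Weighted integrability of the velocity was exploited by Mellet and Vasseur \cite{MV} and, for the effective velocity, by Haspot \cite{Has}. In our case the bound makes $|v|^2$ comparable to $\ln(1/m)$, which closes a linear Gronwall inequality for local norms of $\ln(1/m)$. The large-time analysis meets two obstacles.
\begin{itemize}
\item[1.] There is no uniform lower bound for $m$. A limit as $t\to\infty$ could therefore consist of several rigid bodies that touch along vacuum. We derive \eqref{soap} on each body by differentiating in time within the finite-dimensional space of rigid motions. We then exclude the vacuum by \eqref{b2} and a strong maximum principle.
\item[2.] The blobs form continuous families and their number is not bounded. Mass and momentum could therefore drift through the necks forever, and \eqref{entropy} does not prevent this. For $n=1$, however, the function $\Psi=\int_{-\infty}^xp$ satisfies $\Psi_t=m^2\Psi_{yy}+m$ in the mass coordinate $y$. At late times the graph of $\Psi$ is close to a chain of arches with cusps at the necks. A parabola that touches the low-density part of the graph from below must do so at a neck, and there the term $m$ dominates $m^2\Psi_{yy}$ from below. Each parabola thus gives an eventually monotone quantity, and the limits of these quantities determine the final state.
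\end{itemize}

Decompositions along sequences of times go back to the concentration-compactness method of Lions \cite{Lions}; see Feireisl \cite{Fei} for damped wave equations. The closest analogue of Theorem \ref{T3} known to us is the soliton resolution for the one-dimensional damped Klein--Gordon equation by C\^ote, Martel and Yuan \cite{CMY}. There the solitons have a fixed size and come to rest, so no masses or velocities have to be identified.

Section 2 collects auxiliary facts. Sections 3--6 contain the proofs of the four theorems, and an elliptic lemma is proved in the Appendix.

\medskip
\noindent{\bf Notations.} We write $P=\ln m$, $\phi=\sqrt m$ and $v=p/m=u+\nabla P$. The identity matrix is $\II$. A vector field is \emph{rigid} if it equals $V+Ax$ with $A$ antisymmetric. The letter $C$ denotes constants that may change from line to line. We shall use the identities
\begin{equation}\label{bohm}
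m\nabla^2P=\nabla^2m-4\nabla\phi\otimes\nabla\phi,\qquad
\dv(m\II+m\nabla^2P)=m\nabla\Big(\frac{2\Delta\phi}{\phi}+P\Big).
\end{equation}

\section{Preliminaries}

Both equations in \eqref{sys} are heat equations whose source is the divergence of a function bounded in $L^1$, by \eqref{b1}. This has the following consequences.

\begin{Lemma}\label{Lheat}
Let $f,h$ be smooth on $\R^n\times(0,\infty)$ and bounded in $L^1(\R^n)$ uniformly in $t$, with $f_t-\Delta f=\dv h$. Then $\int f\,dx$ is constant, and
\begin{equation}\label{duh}
\|f(t)-e^{\delta\Delta}f(t-\delta)\|_{L^1}\le C\sqrt\delta\,\sup_\tau\|h(\tau)\|_{L^1}\qquad(0<\delta<t).
\end{equation}
For any $x_k\in\R^n$ and $t_k\ge1$, the functions $f(x_k+\cdot,t_k+\cdot)$ are precompact in $C([0,1];L^1_\loc)$. If $n=1$, then $\partial_t\int_{-\infty}^xf=f_x+h$.
\end{Lemma}

\begin{proof}
Insert a cutoff $\chi(x/R)$ and let $R\to\infty$. All terms containing derivatives of the cutoff tend to zero. This gives the first and last assertions, and also Duhamel's formula, from which \eqref{duh} follows. For fixed $\delta$ the function $e^{\delta\Delta}f(t-\delta)$ is bounded in $C^1$ with respect to $(x,t)$. Together with \eqref{duh} this gives the compactness.
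\end{proof}

Inequality \eqref{duh} also holds on a torus, with the same constant. Next we recall standard interior estimates \cite{LSU}.

\begin{Lemma}\label{Lint}
Let $\mathcal C$ be a parabolic cylinder, and let $\mathcal C'$ be a smaller concentric cylinder with the same top time.
\begin{itemize}
\item[(i)] If $f_t-\Delta f=\dv h$ with $f,h$ bounded in $L^r(\mathcal C)$, $r>1$, then $f$ is bounded in $L^{r'}(\mathcal C')$ whenever $\frac1{r'}>\frac1r-\frac1{n+2}$. If $r>n+2$, it is bounded in a H\"older space on $\mathcal C'$.
\item[(ii)] If $f_t-\Delta f\le g+\dv h$ with $f_+,g,h$ bounded in $L^r(\mathcal C)$, $r>n+2$, then $f$ is bounded above on $\mathcal C'$.
\end{itemize}
\end{Lemma}

\begin{Lemma}\label{Lpoly}
Let $B$ be a ball and let $f_l\to f$ in $L^1(B)$, where $f\ge0$ and $f\not\equiv0$. If $q_l$ are polynomials of degree at most two and $f_lq_l$ converges in distributions on $B$, then $q_l$ converges.
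\end{Lemma}

\begin{proof}
Take $0\le\psi\in C_c^\infty(B)$ with $\int\psi f>0$. On the space of these polynomials the forms $\int\psi f_lqq'$ converge to a scalar product. Since $\int\psi f_lq_lq'$ converges for every $q'$, so does $q_l$.
\end{proof}

The next lemma, proved in the Appendix, is used to recognize blobs.

\begin{Lemma}\label{Lblob}
Let $n\le3$ and let $Q$ be a polynomial. Suppose that $\phi\in H^1(\R^n)$, $\phi\ge0$, $\phi\not\equiv0$, and
\begin{equation}\label{ell}
2\Delta\phi+\phi\ln\phi^2=Q\phi\qquad\text{in distributions on }\R^n .
\end{equation}
Then $\phi$ is smooth and positive. Suppose also that $u=V+Ax$ is rigid, $\int\phi^2|u|^2<\infty$ and $\nabla^2Q=A^2$. Then $(\phi^2,\phi^2u+\nabla\phi^2)$ is a blob. For $n=1$, every blob is a translate of some $\mu(G,VG+G')$.
\end{Lemma}

Finally, local convergence becomes global when no mass is lost.

\begin{Lemma}\label{Lglob}
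Let $m_k>0$, $\int m_k=M$ and $\int|p_k|^2/m_k\le C$. Suppose that $|x_k^i-x_k^j|\to\infty$ for $i\ne j$, that $(m_k,p_k)(x_k^j+\cdot)\to(m^j,p^j)$ in $L^1_\loc$, and that $\sum_j\int m^j=M$. Then $(m_k,p_k)-\sum_j(m^j,p^j)(\cdot-x_k^j)\to0$ in $L^1$.
\end{Lemma}

\begin{proof}
Since the centers separate, $\sum_j\|p^j\|_{L^1}\le\sup_k\|p_k\|_{L^1}<\infty$. Given $\varepsilon>0$, choose finitely many profiles and a radius $R$ such that their restrictions to $B_R(0)$ account for all but $\varepsilon$ of $\sum_j\|(m^j,p^j)\|_{L^1}$. On the union of the corresponding balls $B_R(x_k^j)$ the difference has norm at most $\varepsilon+o(1)$. Outside this union the sum of the profiles has norm at most $\varepsilon$, and $m_k$ has mass at most $\varepsilon+o(1)$. By the Cauchy--Schwarz inequality, $p_k$ has norm at most $C\sqrt\varepsilon+o(1)$ there.
\end{proof}

\section{Proof of Theorem \ref{T1}}

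\subsection{Approximation by periodic solutions}

For $L\in\mathbb N$ let $\mathbb T_L=\R^n/L\mathbb Z^n$, and set
\[
(m_0^L,p_0^L)=e^{\Delta/L}\sum_{k\in\mathbb Z^n}(m_0,p_0)(\cdot+Lk).
\]
These data are smooth and have mass $M$ on $\mathbb T_L$. Since $m_0^L\ge e^{\Delta/L}m_0$, the densities are bounded below on each compact set, uniformly in $L$. The functions
\[
|p-\nabla m|^2/m,\qquad|\nabla m|^2/m,\qquad me^{a|p/m|^2}
\]
are convex and homogeneous of degree one in $(m,p,\nabla m)$. By Jensen's inequality, their integrals over $\mathbb T_L$ for the new data do not exceed their integrals over $\R^n$ for the original data. Periodization does not increase $-\int m\ln m$, and along the heat flow this integral grows at the rate $\int|\nabla m|^2/m$. Hence
\begin{equation}\label{EL}
E^L(0)\le E_0+C/L .
\end{equation}

System \eqref{sys} is semilinear. The contraction principle gives a smooth periodic solution with $m^L>0$ on a maximal interval $[0,T_L)$, and the solution continues as long as $m^L$, $1/m^L$ and $p^L$ stay bounded.

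\begin{Proposition}[A priori estimates]\label{P3}
We have $T_L=\infty$. The quantities in \eqref{b1}--\eqref{b2}, with integrals over $\mathbb T_L$, and the norms $\|m^L(t)\|_{L^{1+1/n}(\mathbb T_L)}$ are bounded uniformly in $L$ and $t$. On each compact subset of $\R^n\times(0,\infty)$, the functions $m^L$, $1/m^L$, $p^L$ and all their derivatives are bounded uniformly in $L$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{T1}]
A subsequence converges locally smoothly, for $t>0$, to a solution with $m>0$. Fatou's lemma gives \eqref{b1}--\eqref{b2}. For fixed $t>0$ we have $e^{t\Delta}(m_0^L,p_0^L)\to e^{t\Delta}(m_0,p_0)$ pointwise. So \eqref{duh} on $\mathbb T_L$ and Fatou's lemma yield
\[
\|(m,p)(t)-e^{t\Delta}(m_0,p_0)\|_{L^1}\le C\sqrt t .
\]
Thus the data are attained, and $\int m(t)=M$ by Lemma \ref{Lheat}. By Scheff\'e's lemma, the restriction of $m^L(t)$ to $[-L/2,L/2]^n$ converges to $m(t)$ in $L^1(\R^n)$. It is bounded in $L^{1+1/n}$, so the integral of $m^L(\ln m^L)_+$ converges. All other terms in the integrated form of \eqref{entropy} are nonnegative. Fatou's lemma and \eqref{EL} now give \eqref{b3}.
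\end{proof}

\subsection{A priori estimates}

In this subsection we drop the index $L$ and take $t<T_L$. Constants do not depend on $L$.

\begin{Lemma}\label{L31}
On $\mathbb T_L$, identity \eqref{entropy} holds, the quantities in \eqref{b1}--\eqref{b2} and $\|m\|_{L^{1+1/n}}$ are bounded by $C$, and
\begin{equation}\label{gauss}
\int_{\mathbb T_L}m\exp\Big(\frac{a|v|^2}{1+at}\Big)dx\le C(1+at)^{n/2}.
\end{equation}
\end{Lemma}

\begin{proof}
Multiply the second equation of \eqref{fluid} by $u$ and integrate. By \eqref{bohm}, the pressure and capillary terms contribute
\[
\int m_t\Big(\frac{2\Delta\phi}{\phi}+P\Big)dx=\frac d{dt}\int\big(m\ln m-2|\nabla\phi|^2\big)dx .
\]
This proves \eqref{entropy}. Summing the Gagliardo--Nirenberg inequality over unit cubes gives
\[
\int m(\ln m)_+\le n\int m^{1+1/n}\le C\|\phi\|_{H^1}\|\phi\|_{L^2}^{1+2/n}.
\]
The right side is linear in $\|\phi\|_{H^1}$, whereas $E$ contains $2\|\nabla\phi\|_{L^2}^2$. This bounds the quantity in \eqref{b1}, the norm $\|m\|_{L^{1+1/n}}$ and $\int_0^t\!\int m|\DD u|^2$.

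From \eqref{sys} we compute
\begin{equation}\label{veq}
m(v_t+u\cdot\nabla v)=\dv(m\nabla v)+\nabla m .
\end{equation}
Multiplication by $v$ gives $\frac d{dt}\int m|v|^2+\int m|\nabla v|^2\le nM$. Since $\nabla^2P=\DD v-\DD u$, the first term in \eqref{b2} is bounded. So is the second, because
\[
\int m|\nabla P|^4=-\int m\dv(|\nabla P|^2\nabla P)\le C\Big(\int m|\nabla P|^4\Big)^{1/2}\Big(\int m|\nabla^2P|^2\Big)^{1/2}.
\]
Now let $\xi\in\R^n$ and $f=\xi\cdot v$. By \eqref{veq},
\[
\frac d{dt}\int me^f=-\int me^f\big(|\nabla f|^2+\xi\cdot\nabla f\big)\le\frac{|\xi|^2}4\int me^f .
\]
Integrate in time, and then average in $\xi$ against $(4\pi b)^{-n/2}e^{-|\xi|^2/(4b)}$, where $bt<1$. The result is
\[
\int me^{b|v|^2}dx\le(1-bt)^{-n/2}\int m\exp\Big(\frac{b|v|^2}{1-bt}\Big)dx\,\bigg|_{\text{time }0}.
\]
The choice $b=a/(1+at)$ gives \eqref{gauss}.
\end{proof}

From now on we regard the solution as a periodic function on $\R^n$. Let $w=(-P)_+$.

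\begin{Lemma}\label{L32}
For every ball $B$, every $q\ge3$ and every $T>0$,
\[
\|w(t)\|_{L^q(B)}+\|v(t)\|_{L^q(B)}\le C(B,q,T)\qquad\text{for }t\le T .
\]
\end{Lemma}

\begin{proof}
Put $b=a/(1+aT)$ and $g=(P+b|v|^2)_+$. Then $g^q\le C\,me^{b|v|^2}$, so \eqref{gauss} bounds $g(t)$ in $L^q$ on every ball. Moreover
\begin{equation}\label{vw}
b|v|^2\le w+g .
\end{equation}
The first equation of \eqref{sys} can be written as
\begin{equation}\label{Peq}
(-P)_t-\Delta(-P)=-|\nabla P|^2+v\cdot\nabla P+\dv v .
\end{equation}
Let $\chi\in C_c^\infty(\R^n)$, with $0\le\chi\le1$ and $\chi=1$ on $B$. Multiplying \eqref{Peq} by $\chi^{2q}w^{q-1}$, we find
\begin{align*}
\frac1q\frac d{dt}\int\chi^{2q}w^q
&=-\int\chi^{2q}\big((q-1)w^{q-2}+w^{q-1}\big)\big(|\nabla w|^2+v\cdot\nabla w\big)\\
&\qquad-2q\int\chi^{2q-1}w^{q-1}\nabla\chi\cdot(\nabla w+v)\\
&\le C\int\chi^{2q}(w^{q-2}+w^{q-1})|v|^2+C\int(\chi^2w)^{q-1}|\nabla\chi|^2\\
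&\le C\int\chi^{2q}w^q+C .
\end{align*}
The last step uses \eqref{vw} and Young's inequality. Initially $w$ is bounded on the support of $\chi$. Gronwall's inequality bounds $w$, and then \eqref{vw} bounds $v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
Consider cylinders contained in $\R^n\times(0,\min\{T,T_L\})$. We have $m_t-\Delta m=-\dv(mv)$, where $m$ is bounded in $L^{1+1/n}$ and $v$ in every $L^q$. Finitely many applications of Lemma \ref{Lint}(i) bound $m$ in a H\"older space. The same lemma applies to $p_t-\Delta p=\dv(m\II-mv\otimes v)$ and gives a H\"older bound for $p$. The right side of \eqref{Peq} is at most $\frac14|v|^2+\dv v$. So Lemmas \ref{Lint}(ii) and \ref{L32} bound $m$ from below.

These bounds hold up to the top of the cylinders, and hence $T_L=\infty$. Interior Schauder estimates then bound all derivatives. The remaining assertions are contained in Lemma \ref{L31}.
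\end{proof}

\section{Proof of Theorem \ref{T2}}

Let $n\le3$ and let $(m,p)$ be a finite-entropy solution.

\subsection{Reduction to local limits}

\begin{Proposition}\label{P4}
Suppose that $t_k\to\infty$ and $(m,p)(x_k+\cdot,t_k)$ converges in $L^1_\loc$. Then the limit is zero or a blob.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{T2}]
Divide $\R^n$ into unit lattice cubes and let $0<\delta<1$. We first show that, at any time, the cubes of mass at most $\delta$ together carry little mass. By \eqref{b1}, the set $\{m\le\sqrt\delta\}$ carries mass at most $C/|\ln\delta|$. On a cube $K$ of mass at most $\delta$, the Gagliardo--Nirenberg inequality gives
\[
\int_{K\cap\{m>\sqrt\delta\}}m\le\delta^{-1/n}\int_Km^{1+2/n}\le C\delta^{1/n}\|\phi\|_{H^1(K)}^2 .
\]
So these cubes carry at most $\omega(\delta)=C/|\ln\delta|+C\delta^{1/n}$.

Order the cubes by decreasing mass at time $t_k$, and let $z_k^1,z_k^2,\dots$ be their centers. The $i$th cube has mass at most $M/i$. For $i>M$, the first $i$ cubes therefore carry at least $M-\omega(M/i)$. Along a diagonal subsequence, each difference $z_k^i-z_k^{i'}$ is bounded or tends to infinity. Boundedness is an equivalence relation on the indices, and we select one sequence $x_k^j$ from each class.

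By Lemma \ref{Lheat} we may assume that $(m,p)(x_k^j+\cdot,t_k)\to(m^j,p^j)$ in $L^1_\loc$ for every $j$. The first $i$ cubes stay at bounded distance from finitely many of the $x_k^j$. Hence
\[
M-\omega(M/i)\le\sum_j\int m^j\le M\qquad\text{for every }i>M,
\]
and the sum equals $M$. Discard the zero profiles. The others are blobs by Proposition \ref{P4}, and Lemma \ref{Lglob} gives \eqref{res}.
\end{proof}

\subsection{Rigidity of the limits}

Let $(m_k,p_k)(x,s)=(m,p)(x_k+x,t_k+s)$ for $0\le s\le1$. By Lemma \ref{Lheat}, a subsequence converges in $C([0,1];L^1_\loc)$. In this subsection $(m,p)$ denotes the limit, and $\phi=\sqrt m$.

\begin{Lemma}\label{L41}
After passing to a subsequence, the following holds for all $s$ in a set $S\subset[0,1]$ of full measure.
\begin{itemize}
\item[(i)] $\phi_k(s)\to\phi(s)$ locally uniformly and in $H^1_\loc$, and $\int m_k|\DD u_k|^2(s)\,dx\to0$.
\item[(ii)] $\phi(s)\in H^2$, and $|\nabla\phi|^2/\phi\in L^2(O_s)$, where $O_s=\{\phi(s)>0\}$.
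\item[(iii)] On each ball $B\Subset O_s$ the field $u=(p-\nabla m)/m$ is rigid, and $u_k(s)\to u(s)$ in $L^2(B)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Since $|\phi_k-\phi|^2\le|m_k-m|$, we have $\phi_k\to\phi$ in $C([0,1];L^2_\loc)$. By \eqref{b2}, $\nabla^2\phi_k$ and $|\nabla\phi_k|^2/\phi_k$ are bounded in $L^2(\R^n\times(0,1))$. Interpolation gives convergence in $L^2(0,1;H^{7/4}_\loc)$, and $H^{7/4}$ embeds in the continuous functions because $n\le3$. By \eqref{b3}, $\int_0^1\!\int m_k|\DD u_k|^2\to0$. This proves (i), and (ii) follows from Fatou's lemma.

On $B$ the densities $m_k(s)$ are bounded below. So $u_k(s)$ is bounded in $L^2(B)$ and $\DD u_k(s)\to0$ in $L^2(B)$. By Korn's inequality the distance from $u_k(s)$ to the rigid fields tends to zero. Thus $u_k(s)$ is precompact in $L^2(B)$ and its limit points are rigid. The relation $m_ku_k=p_k-\nabla m_k$ identifies the limit.
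\end{proof}

\begin{Lemma}\label{L42}
For almost every $s$, either $m(s)=0$, or $u(s)=V+Ax$ is rigid on $\R^n$ and $\phi(s)$ solves \eqref{ell} with $\nabla^2Q=A^2$.
\end{Lemma}

\begin{proof}
\emph{Step 1: the momentum equation.} Fix a ball $B$ with rational center and radius. The set $S_B=\{s\in S:B\Subset O_s\}$ is measurable. By \eqref{fluid} and \eqref{bohm},
\[
\partial_s(m_ku_k)=\dv\big(-m_ku_k\otimes u_k+m_k\II+2m_k\DD u_k+\nabla^2m_k-4\nabla\phi_k\otimes\nabla\phi_k\big).
\]
The right side is bounded in $L^2(0,1;H^{-6}(B))$, and so is $\partial_sm_k$. Hence $J=p-\nabla m$ and $m$ belong to $H^1(0,1;H^{-6}(B))$, and they are differentiable at almost every $s$. For $s\in S_B$, Lemma \ref{L41} shows that the right side converges in $H^{-6}(B)$. Pointwise and weak limits agree almost everywhere. Therefore, for almost every $s\in S_B$,
\begin{equation}\label{lim}
\partial_sm=-\dv(mu),\qquad\partial_sJ=\dv(-mu\otimes u+m\II+m\nabla^2P)\qquad\text{in }B .
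\end{equation}

\emph{Step 2: the acceleration is affine.} Almost every such $s$ is a limit of points $s_l\in S_B\setminus\{s\}$. The fields $r_l=(u(s_l)-u(s))/(s_l-s)$ are rigid on $B$, and
\[
m(s_l)\,r_l=\frac{J(s_l)-J(s)}{s_l-s}-u(s)\,\frac{m(s_l)-m(s)}{s_l-s}.
\]
The right side converges in distributions. By Lemma \ref{Lpoly}, $r_l$ converges to a rigid field $r$. With \eqref{lim} we obtain
\[
m(r+u\cdot\nabla u)=\dv(m\II+m\nabla^2P)\qquad\text{in }B .
\]
Since $\phi\in H^2(B)$ is bounded away from zero, \eqref{bohm} holds in $H^{-1}(B)$ by approximation, and multiplication by $m$ is an isomorphism of $H^1_0(B)$. So $Q:=2\Delta\phi/\phi+P$ satisfies $\nabla Q=r+u\cdot\nabla u$ in $B$. Write $u=V+Ax$ on $B$. Taking the symmetric gradient gives $\nabla^2Q=A^2$.

\emph{Step 3: there is no vacuum.} For almost every $s$, Step 2 applies to all rational balls $B\Subset O_s$. Suppose that $m(s)\ne0$, and let $\Omega$ be a component of $O_s$. Both $u$ and $Q$ are locally polynomials in $\Omega$, so each is given by one polynomial there.

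Choose a smooth $\beta$ with $\beta(z)=0$ for $z\le1$ and $\beta(z)=z$ for $z\ge2$. Put $\beta_\varepsilon(z)=\varepsilon\beta(z/\varepsilon)$. The function $\beta_\varepsilon(\phi)$ vanishes near $\partial\Omega$, and hence
\[
\Delta\big(\mathbf 1_\Omega\,\beta_\varepsilon(\phi)\big)=\mathbf 1_\Omega\big(\beta_\varepsilon'(\phi)\Delta\phi+\beta_\varepsilon''(\phi)|\nabla\phi|^2\big)\qquad\text{in }\R^n .
\]
The last term is bounded by $C\,\mathbf 1_{\{0<\phi\le2\varepsilon\}}|\nabla\phi|^2/\phi$, which tends to zero in $L^2$ by Lemma \ref{L41}(ii). Thus $\mathbf 1_\Omega\phi$ belongs to $H^1(\R^n)$ and solves \eqref{ell} on all of $\R^n$. By Lemma \ref{Lblob} it is positive, so $\Omega=\R^n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P4}]
If $m(0)=0$, then $p(0)=0$ by \eqref{b1} and the Cauchy--Schwarz inequality. Otherwise $m(s)\ne0$ for small $s$. Choose $s_l\downarrow0$ at which Lemma \ref{L42} applies, with rigid fields $u_l=V_l+A_lx$ and polynomials $Q_l$. Both
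\[
m(s_l)u_l=(p-\nabla m)(s_l)\qquad\text{and}\qquad\phi(s_l)Q_l=(2\Delta\phi+\phi\ln\phi^2)(s_l)
\]
converge in distributions. By Lemma \ref{Lpoly}, $u_l\to u=V+Ax$ and $Q_l\to Q$, with $\nabla^2Q=A^2$. So $\phi(0)$ solves \eqref{ell} and $p(0)=m(0)u+\nabla m(0)$. Lower semicontinuity in \eqref{b1} gives $\phi(0)\in H^1$ and $\int m(0)|u|^2<\infty$. By Lemma \ref{Lblob}, $(m,p)(0)$ is a blob.
\end{proof}

\section{Proof of Theorem \ref{T3}}

Let $n=1$ and let $(m,p)$ be a finite-entropy solution. Mass and momentum are conserved by Lemma \ref{Lheat}. The class of solutions is invariant under multiplication by positive constants and under the boosts $(m,p)\mapsto(m,p+Vm)(x-Vt,t)$. We may therefore assume that $M=1$ and $\bar V=0$.

\subsection{Reformulation in the mass coordinate}

Let $Y(x,t)=\int_{-\infty}^xm\,dx'$, and let $X(\cdot,t):(0,1)\to\R$ be the inverse function. Lemma \ref{Lheat} gives $Y_t=-mu$. So $X$ is smooth, with $X_t=u$ and $X_y=1/m$. Define
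\[
\rho(y,t)=m(X(y,t),t),\qquad\Psi(y,t)=\int_{-\infty}^{X(y,t)}p\,dx,\qquad\Phi=\Psi-\rho .
\]
Then $\rho_y=P_x$, $\Psi_y=v$ and $\Phi_y=u$. By \eqref{b1}, $\rho(t)$ and $\Psi(t)$ are bounded in $H^1_0(0,1)$. They are therefore continuous on $[0,1]\times(0,\infty)$, and the orbit of $(\rho,\Psi)$ is precompact in $C[0,1]^2$. Lemma \ref{Lheat} also gives
\[
\Psi_t=p_x+m-p^2/m+pu=mv_x+m .
\]
Together with the continuity equation, this becomes
\begin{equation}\label{lag}
\Psi_t=\rho^2\Psi_{yy}+\rho,\qquad\rho_t=-\rho^2u_y=\rho^2\rho_{yy}-\rho^2\Psi_{yy}.
\end{equation}

Let $I(s)=G(N^{-1}(s))$, with $I(0)=I(1)=0$; this is the Gaussian density in its own mass coordinate. Since $I'=-N^{-1}$, its slope is infinite at both endpoints.

\begin{Definition}
A pair $(\rho^*,\Psi^*)\in H^1_0(0,1)^2$ is a \emph{chain} if the set $Z=\{\rho^*=0\}\subset[0,1]$ has measure zero and, on every component $(a,b)$ of its complement,
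\[
\rho^*(y)=(b-a)\,I\Big(\frac{y-a}{b-a}\Big)\qquad\text{and}\qquad\Phi^*=\Psi^*-\rho^*\ \text{ is affine}.
\]
\end{Definition}

A chain is determined by $Z$ and the restriction of $\Psi^*$ to $Z$.

\begin{Proposition}\label{P5}
As $t\to\infty$, $(\rho,\Psi)(t)$ converges uniformly to a chain $(\rho^\infty,\Psi^\infty)$. If $0<c<z<c'<1$ and $\rho^\infty(z)=0$, then $\int_1^\infty\min_{[c,c']}\rho(\cdot,t)\,dt<\infty$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $(a_j,b_j)$ be the components of $\{\rho^\infty>0\}$, with midpoints $c_j$. Set $M_j=b_j-a_j$ and $x_j(t)=X(c_j,t)$, and let $V_j$ be the slope of $\Phi^\infty$ on $(a_j,b_j)$. These intervals have full measure and $\Phi^\infty\in H^1_0$. This gives (i).

By \eqref{lag} and \eqref{b3},
\[
\int_0^\infty\!\!\int_0^1\rho_t^2\,dy\,dt\le C\int_0^\infty\!\!\int mu_x^2\,dx\,dt<\infty .
\]
Interpolating with the $H^1_0$ bound, we get $|\rho(y,t)-\rho(y',t')|\le C(|y-y'|^{1/2}+|t-t'|^{1/4})$. On a compact subinterval of $(a_j,b_j)$ and for large $t$, the operator $\partial_t-\rho^2\partial_y^2$ is thus uniformly parabolic with a uniformly H\"older coefficient. Apply interior Schauder estimates to the two equations in \eqref{lag} alternately, starting with the first. This bounds all derivatives of $\Psi$ and $\rho$ uniformly for large $t$. So the convergence holds in $C^\infty_\loc(a_j,b_j)$. In particular $x_j'=\Phi_y(c_j,t)\to V_j$, and
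\begin{equation}\label{Xlim}
X(y,t)-x_j(t)=\int_{c_j}^y\frac{dy'}{\rho}\longrightarrow N^{-1}\Big(\frac{y-a_j}{M_j}\Big)\qquad\text{in }C^\infty_\loc(a_j,b_j).
\end{equation}
Passing to inverse functions gives (ii).

Let $c_i<c_j$. Then $x_j-x_i>X(y,t)-x_i$ for every $y<b_i$, and so $x_j-x_i\to\infty$ by \eqref{Xlim}. This forces $V_i\le V_j$. Proposition \ref{P5} with $z=b_i$ gives \eqref{neck}. Finally, Lemma \ref{Lglob}, applied along an arbitrary sequence of times, gives \eqref{res1}.
\end{proof}

\subsection{Monotonicity at the necks}

By a \emph{limit state} we mean a uniform limit of $(\rho,\Psi)(t_k)$ with $t_k\to\infty$.

\begin{Lemma}\label{L51}
Every limit state is a chain.
\end{Lemma}

\begin{proof}
Let $(\rho,\Psi)(t_k)\to(\rho^*,\Psi^*)$. By Theorem \ref{T2} and Lemma \ref{Lblob}, we may pass to a subsequence and shift the centers so that
\[
(m,p)(x_k^j+\cdot,t_k)\to\mu_j(G,W_jG+G')\quad\text{in }L^1_\loc,\qquad\sum_j\mu_j=1 .
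\]
The densities converge locally uniformly, since $\phi$ is bounded in $H^1$. Along a further subsequence there are numbers $a_j$ such that $Y(x_k^j+\xi,t_k)\to y_j(\xi):=a_j+\mu_jN(\xi)$ for all $\xi\in\R$. It follows that
\[
\rho^*(y_j(\xi))=\mu_jG(\xi),\qquad\Psi^*(y_j(\xi))=\mathrm{const}+\mu_jW_jN(\xi)+\mu_jG(\xi).
\]
This is the required form on $(a_j,a_j+\mu_j)$. These intervals are disjoint, because the centers separate and $Y$ is increasing, and their total length is one. Every point of their complement lies in the closure of the set of their endpoints, so $\rho^*$ vanishes there.
\end{proof}

Fix $\lambda>0$ and $z\in[0,1]$, and put $\pi(y)=\lambda(y-z)^2$. For a chain with zero set $Z$, define
\begin{equation}\label{Hstar}
H^*=\min_{Z}(\Psi^*+\pi).
\end{equation}

\begin{Lemma}\label{L52}
There is $\eta\in(0,\frac1{4\lambda}]$, depending only on $\lambda$, such that every chain satisfies
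\begin{equation}\label{barrier}
\Psi^*+\pi\ge H^*+\tfrac12\rho^*\qquad\text{on }\{\rho^*\le\eta\}.
\end{equation}
\end{Lemma}

\begin{proof}
On $Z$ there is nothing to prove. Let $y$ lie in a component $(a,b)$ of the complement, and put $\mu=b-a$ and $s=(y-a)/\mu$. On $[a,b]$ the function $\Phi^*+\pi$ is a parabola with leading coefficient $\lambda$, and it is at least $H^*$ at both endpoints. Hence
\[
(\Psi^*+\pi)(y)\ge H^*+\rho^*(y)-\lambda(y-a)(b-y)=H^*+\rho^*(y)\big(1-\lambda\mu h(s)\big),
\]
where $h(s)=s(1-s)/I(s)$. Since $I$ has infinite slope at $0$ and $1$, $h$ extends continuously by zero to these points. On the compact square $0\le\mu,s\le1$, the continuous function $\mu h(s)$ thus vanishes wherever $\mu I(s)$ does. So there is $\eta>0$ such that $\mu I(s)\le\eta$ implies $\lambda\mu h(s)\le\frac12$.
\end{proof}

With this $\eta$ we define
\begin{equation}\label{H}
H(t)=\min\big\{\Psi(y,t)+\pi(y):\ y\in[0,1],\ \rho(y,t)\le\eta\big\}.
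\end{equation}
The set of admissible $y$ is compact and contains $0$ and $1$.

\begin{Lemma}\label{L53}
There is $T$ such that $H$ is nondecreasing on $[T,\infty)$. The limit of $H(t)$ as $t\to\infty$ equals $H^*$ for every limit state. If $t>T$ and $y\in(0,1)$ is a minimizer in \eqref{H}, then
\begin{equation}\label{dini}
\liminf_{\tau\uparrow t}\frac{H(t)-H(\tau)}{t-\tau}\ge\frac12\rho(y,t).
\end{equation}
\end{Lemma}

\begin{proof}
\emph{Step 1: the minimum is attained at a neck.} Let $(\rho,\Psi)(t_k)\to(\rho^*,\Psi^*)$ with $t_k\to\infty$, and let $y_k$ be minimizers at the times $t_k$. A minimizer in \eqref{Hstar} is admissible in \eqref{H} for large $k$, so $\limsup H(t_k)\le H^*$. If $y_k\to y^*$ along a subsequence, then $\rho^*(y^*)\le\eta$. Along that subsequence, \eqref{barrier} gives
\[
\lim H(t_k)=(\Psi^*+\pi)(y^*)\ge H^*+\tfrac12\rho^*(y^*).
\]
Consequently
\begin{equation}\label{Hk}
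H(t_k)\to H^*,\qquad\rho(y_k,t_k)\to0 .
\end{equation}
Since the orbit is precompact, there is $T$ such that for $t\ge T$ every minimizer satisfies $\rho(y,t)<\eta$.

\emph{Step 2: monotonicity.} The function $H$ is lower semicontinuous, because $\{(y,t):\rho\le\eta\}$ is closed. Let $y$ be a minimizer at a time $t\ge T$. By Step 1 it is admissible at nearby times, so
\begin{equation}\label{touch}
H(\tau)-H(t)\le\Psi(y,\tau)-\Psi(y,t)\qquad\text{for $\tau$ near $t$}.
\end{equation}
Hence $H$ is continuous on $[T,\infty)$. If $y\in\{0,1\}$, the right side of \eqref{touch} is zero. If $0<y<1$, all nearby points are admissible, so $y$ is a local minimum of $\Psi(\cdot,t)+\pi$. Then $\Psi_{yy}\ge-2\lambda$, and \eqref{lag} gives
\[
\Psi_t\ge\rho-2\lambda\rho^2\ge\tfrac12\rho\qquad\text{at }(y,t).
\]
With \eqref{touch} this proves \eqref{dini}. In both cases the lower left Dini derivative of the continuous function $H$ is nonnegative. So $H$ is nondecreasing on $[T,\infty)$. It is bounded, and \eqref{Hk} identifies its limit.
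\end{proof}

\begin{proof}[Proof of Proposition \ref{P5}]
By Lemma \ref{L53}, for each pair $(\lambda,z)$ the number $H^*$ is the same for all limit states. Since $Z$ is closed and $\Psi^*$ is continuous,
\[
\lim_{\lambda\to\infty}\ \min_{y\in Z}\big(\Psi^*(y)+\lambda(y-z)^2\big)=
\begin{cases}\Psi^*(z),&z\in Z,\\ +\infty,&z\notin Z.\end{cases}
\]
So all limit states have the same zero set and the same values of $\Psi^*$ on it. Being chains, they coincide. The orbit is precompact, and therefore it converges.

Now let $\rho^\infty(z)=0$ with $c<z<c'$. For large $t$ the point $z$ is admissible in \eqref{H}, so every minimizer satisfies $\lambda(y-z)^2\le2\sup|\Psi|$. Choose $\lambda$ so large that this forces $y\in(c,c')$. By \eqref{dini}, $H'(t)\ge\frac12\min_{[c,c']}\rho(\cdot,t)$ for almost every large $t$. The derivative of a bounded monotone function is integrable, which proves the second assertion.
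\end{proof}

\section{Proof of Theorem \ref{T4}}

The quantities $\Lambda/M$ and $\delta_0$ are invariant under the symmetries used in Section 5. So we keep the normalization $M=1$, $\bar V=0$.

\medskip
(i) By \eqref{lag}, $\Psi_t-\rho^2\Psi_{yy}>0$ for $0<y<1$. For $0<\tau<t$, the minimum of $\Psi$ over $[0,1]\times[\tau,t]$ therefore cannot be attained in $(0,1)\times(\tau,t]$. Since $\Psi$ vanishes at $y=0,1$, it follows that $\min_y\Psi(y,t)$ is nondecreasing. This minimum tends to $-\Lambda$ as $t\downarrow0$, because $p(t)\to p_0$ in $L^1$. Hence $\Psi\ge-\Lambda$.

By Theorem \ref{T3}(iii), the derivative of $\Phi^\infty\in H^1_0$ is nondecreasing on a set of full measure. So $\Phi^\infty$ is convex and nonpositive. It is affine on each $(a_j,b_j)$, and thus attains its minimum at a zero of $\rho^\infty$, where $\Phi^\infty=\Psi^\infty$. Therefore
\[
\sum_jM_j|V_j|=\int_0^1|\Phi^\infty_y|\,dy=-2\min\Phi^\infty\le2\Lambda .
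\]

Now let $\Lambda=0$. Then $\Psi\ge0$, and the first observation shows that $\Psi>0$ on $(0,1)\times(0,\infty)$. Suppose that $\rho^\infty(z)=0$ for some $z\in(0,1)$, and take this $z$ and $\lambda=1$ in \eqref{H}. The function $\Psi+\pi$ is positive on $[0,1]$, so $H(t)>0$ for all $t>0$. By Lemma \ref{L53},
\[
0<\lim_{t\to\infty}H(t)=H^*\le\Psi^\infty(z)=\Phi^\infty(z)\le0,
\]
a contradiction. So $\rho^\infty>0$ on $(0,1)$, and there is exactly one blob.

\medskip
(ii) In the mass coordinate, $E=\int_0^1\big(\frac12\Phi_y^2+\frac12\rho_y^2-\ln\rho\big)dy$. The integrand is bounded below and converges pointwise on each $(a_j,b_j)$. The blob $\mu(G,VG+G')$ has $E=\mu\big(\frac12V^2+\ln(e\sqrt{2\pi}/\mu)\big)$. Fatou's lemma and \eqref{b3} give
\[
\sum_jM_j\Big(\frac12V_j^2+\ln\frac1{M_j}\Big)\le E_0-\ln(e\sqrt{2\pi})=\delta_0 .
\]
The left side is at least $\ln(1/\max_jM_j)$, which gives the last assertion.\qed

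\section{Appendix}

\begin{proof}[Proof of Lemma \ref{Lblob}]
Equation \eqref{ell} gives $\Delta\phi\in L^2_\loc$. Since $n\le3$, $\phi$ is locally H\"older continuous, and then of class $C^2$. On each ball we have $\Delta\phi\le\beta(\phi)$, where $\beta(s)=s(C+|\ln s|)$ with some $C\ge1$.

We use the strong maximum principle of V\'azquez \cite{Vaz}. Let $\beta$ be continuous and nondecreasing, with $\beta(0)=0$ and $\int_0^1(s\beta(s))^{-1/2}ds=\infty$. Then a nonnegative $C^2$ solution of $\Delta\phi\le\beta(\phi)$ on a connected open set is either positive or identically zero. Our $\beta$ satisfies these conditions. So $\phi>0$ on $\R^n$, and $\phi$ is smooth.

Let $m=\phi^2$ and write $\nabla Q=A^2x+b$. By \eqref{ell} and \eqref{bohm},
\[
m\nabla Q=\dv\big(m\II+\nabla^2m-4\nabla\phi\otimes\nabla\phi\big).
\]
The functions $m$, $|\nabla\phi|^2$ and $m|Ax|$ are integrable. Testing with a cutoff $\chi(x/R)$ and letting $R\to\infty$ gives $\int m\nabla Q=0$, that is, $b\int m=-A\int mAx\,dx$. So $b$ lies in the range of $A$, which equals the range of $A^2$. Writing $b=-A^2c$, we get $Q=\mathrm{const}-\frac12|A(x-c)|^2$ and $u=u(c)+A(x-c)$. Since $2\Delta\phi/\phi=\Delta P+\frac12|\nabla P|^2$, this is \eqref{soap}.

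For $n=1$ we have $A=0$, and a blob satisfies $2\phi''+\phi\ln\phi^2=\kappa\phi$ with a constant $\kappa$. The first integral $2\phi'^2+\phi^2(\ln\phi^2-1-\kappa)$ vanishes, because $\phi\in H^1(\R)$. Thus $\frac12P'^2+P=1+\kappa$. Subtracting this from $P''+\frac12P'^2+P=\kappa$ gives $P''=-1$, so $m$ is a multiple of a translate of $G$.
\end{proof}

\end{document}
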